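\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\smin}{\operatorname{smin}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cT{\mathcal T}
\numberwithin{equation}{section}

\title[Prescribed dimension in quasiregular dynamics]{Escaping sets and Julia sets of prescribed dimension in quasiregular dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F35; Secondary 30C65, 37F10}

\begin{document}
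\begin{abstract}
For every $d\geq 2$, each number in $[1,d]$ is shown to occur as the Hausdorff dimension of the fast escaping set, of the escaping set and of the Julia set of quasiregular self-maps of $\R^d$ of transcendental type. In particular, the lower bound $d-1$ suggested by Bergweiler and Tsantaris for the last two sets fails for all $d\geq 3$.
\end{abstract}
\maketitle

\section{Introduction}
Much of the iteration theory of entire functions has a counterpart for quasiregular maps $f\colon\R^d\to\R^d$, where $d\geq2$; the definition is recalled in \S~\ref{qr}. The place of transcendental entire functions is taken by the maps of \emph{transcendental type}, that is, the non-constant maps for which $|f(x)|$ does not tend to $\infty$ with $|x|$.

We consider three sets associated with such a map. The \emph{escaping set} $\cI(f)$ consists of the points $x$ whose iterates $f^n(x)$ tend to $\infty$. Put $M(r,f)=\max_{|x|=r}|f(x)|$, write $M^n(r,f)$ for the iterates of $r\mapsto M(r,f)$, and take any $R$ with $M^n(R,f)\to\infty$. The \emph{fast escaping set} $\cA(f)$ consists of the points $x$ for which there is $l\in\N$ with
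\[
|f^{n+l}(x)|\geq M^n(R,f)\quad\text{for all } n\in\N .
\]
Bergweiler, Drasin and Fletcher~\cite{BDF} proved that this set is independent of $R$, that it is non-empty, and that its components are unbounded. Writing $\dim$ for Hausdorff dimension, we therefore have
\begin{equation}\label{trivial}
1\leq\dim\cA(f)\leq\dim\cI(f)\leq d.
\end{equation}
Following Bergweiler and Nicks~\cite{BN}, a point belongs to the \emph{Julia set} $\cJ(f)$ if the forward images of each of its neighborhoods cover $\R^d$ up to a set of capacity zero. Bergweiler, Fletcher and Nicks~\cite[Theorem~1.2]{BFN} showed that $\cJ(f)=\partial\cA(f)$ whenever
\begin{equation}\label{growth}
\lim_{r\to\infty}\frac{\log\log M(r,f)}{\log\log r}=\infty .
\end{equation}

For transcendental entire functions, the dimension of each of the three sets ranges over $[1,2]$. Julia sets of any dimension in $(1,2)$ were found by Stallard~\cite{Stallard}. The endpoint $1$ was reached by Rempe and Stallard~\cite{RS} for the escaping set and by Bishop~\cite{Bishop} for the Julia set.

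The corresponding problem in space was taken up by Bergweiler and Tsantaris~\cite{BT}. Their main theorem says that for $d=3$ every $\rho\in[1,3]$ occurs as $\dim\cA(f)$. The restriction on $d$ comes from their use of a map of Nicks and Sixsmith~\cite{NS}, which was constructed in $\R^3$. They also proved that \eqref{growth} implies $\dim\cJ(f)\geq1$. They left open whether $\dim\cI(f)=1$ is possible, and suggested that $\dim\cI(f)\geq d-1$ and $\dim\cJ(f)\geq d-1$ might always hold; see \cite[\S~1 and the last remark of \S~4]{BT}.

We extend their main theorem to all $d$ and to all three sets.

\begin{theorem}\label{thm1}
Let $d\geq2$ and $1\leq\rho\leq d$. Then there is a quasiregular map $f\colon\R^d\to\R^d$ of transcendental type which satisfies \eqref{growth} and
\[
\dim\cA(f)=\dim\cI(f)=\rho .
\]
If $\rho>1$, this map also satisfies $\dim\cJ(f)=\rho$.
\end{theorem}

A second map gives the endpoint for the Julia set.

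\begin{theorem}\label{thm2}
Let $d\geq2$. Then there is a quasiregular map $f\colon\R^d\to\R^d$ of transcendental type which satisfies \eqref{growth} and $\dim\cA(f)=\dim\cJ(f)=1$.
\end{theorem}

Thus both suggested lower bounds are false for every $d\geq3$, and the bound $\dim\cJ(f)\geq1$ of \cite[Theorem~1.2]{BT} is sharp. The possible values of $\dim\cA(f)$, of $\dim\cI(f)$ and, subject to \eqref{growth}, of $\dim\cJ(f)$ are exactly the numbers in $[1,d]$. We do not decide whether a single map can have $\dim\cI(f)=\dim\cJ(f)=1$.

The number $d-1$ arose in \cite{BT} from considering a map that behaves like the second iterate of a Zorich map in a half-beam. Such a map oscillates very rapidly even where its values are of moderate size. We construct instead a map $G$, equal to the identity outside a half-beam, whose frequency of oscillation is bounded by a power of the logarithm of its derivative. The number of preimages then contributes only a logarithmic factor to the dimension estimates. As in \cite{BT}, the value of $\rho$ is adjusted by using a suitably sparse family of beams.

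Section~\ref{basic} collects the tools that we need, and $G$ is constructed in Section~\ref{prelim}. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{proof1} and~\ref{proof2}.

\section{Background on quasiregular maps and Hausdorff dimension}\label{basic}
\subsection{Quasiregular maps}\label{qr}
Our reference is \cite{Rickman}. For a matrix $A$, let $|A|$ and $\ell(A)$ be the maximum and minimum of $|Ax|$ over $|x|=1$. A continuous map $g\in W^{1,d}_{\rm loc}(U,\R^d)$ on a domain $U\subset\R^d$ is \emph{quasiregular} if $|Dg|^d\leq KJ_g$ almost everywhere for some constant $K$, where $J_g=\det Dg$. We write $B(x,r)$ for open balls, $e_1,\dots,e_d$ for the standard basis, and $t^+=\max\{t,0\}$. Statements about derivatives are understood to hold almost everywhere.

If a quasiregular self-map $f$ of $\R^d$ satisfies $|f(x)|\to\infty$ as $|x|\to\infty$, then it grows at most like a power of $|x|$; apply \cite[Theorem~III.4.7]{Rickman} at $\infty$. Hence \eqref{growth} implies that $f$ is of transcendental type.

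Locally our maps will satisfy
\begin{equation}\label{bld}
\omega/K\leq\ell(Dg)\leq|Dg|\leq K\omega
\end{equation}
with constants $\omega>0$ and $K\geq1$. Part $(a)$ of the next lemma is due to Martio and V\"ais\"al\"a \cite[Theorem~2.16]{MV}, and part $(b)$ is \cite[Theorem~II.3.2]{Rickman}.

\begin{lemma}\label{lift}
Let $g\colon U\to\R^d$ be quasiregular and satisfy \eqref{bld}.
\begin{itemize}
\item[$(a)$] Every path $\gamma$ in $U$ satisfies $\length(\gamma)\leq K\omega^{-1}\length(g\circ\gamma)$.
\item[$(b)$] Let $x_1,\dots,x_m$ be distinct preimages of the initial point of a path. Then this path has maximal lifts starting at $x_1,\dots,x_m$ such that, at any time, the number of lifts located at a point does not exceed the local index of $g$ there.
\end{itemize}
\end{lemma}

Recall that a maximal lift which stays in a compact subset of $U$ is a lift of the whole path.

\subsection{Hausdorff dimension}
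For $E\subset\R^d$ and $1\leq s\leq d$ we use the \emph{Hausdorff content}
\[
H^s(E)=\inf\Big\{\sum_i(\diam E_i)^s\colon E\subset\bigcup_{i=1}^\infty E_i\Big\}.
\]
It is countably subadditive and finite on bounded sets. If $H^s(E)=0$, then $\dim E\leq s$ and $E$ has no interior points. Lower bounds will come from the mass distribution principle \cite[Chapter~4]{Falconer}: if $E$ carries a probability measure $\mu$ with $\mu(B(x,t))\leq Dt^s$ for all $x$ and $t$, then $\dim E\geq s$.

The following lemma is essentially the multiplicity bound of \cite{MV}. We include the short proof.

\begin{lemma}\label{pull}
Let $g\colon B(x,4r)\to\R^d$ be quasiregular and satisfy \eqref{bld}. Then
\[
H^s\big(g^{-1}(E)\cap B(x,r)\big)\leq(18K^3)^d\,\omega^{-s}H^s(E)\quad\text{for all }E\subset\R^d.
\]
\end{lemma}
\begin{proof}
We may take $\omega=1$. It suffices to show that if $E\subset\overline B(y,t)$ with $t>0$, then $g^{-1}(E)\cap B(x,r)$ is covered by at most $(3K^2)^d$ balls of radius $3Kt$. This is clear if $Kt\geq r$. Otherwise let $x_1,\dots,x_m$ be a maximal $3Kt$-separated subset of this set.

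Lift the segment from $g(x_i)$ to $y$, starting at $x_i$. The lifts have length at most $Kt$, so they end in $m$ distinct preimages of $y$ in $B(x,2r)$. Lifting segments that start at $y$, we see from Lemma~\ref{lift} that every point of $B(y,r/K)$ has at least $m$ preimages in $B(x,3r)$, counted with local index. The image of the branch set has measure zero. Since $J_g\leq K^d$, the area formula gives $m(r/K)^d\leq K^d(3r)^d$.
\end{proof}

\section{Preliminaries for the proofs of the theorems}\label{prelim}
Let $T=[0,1]^{d-1}\times[0,\infty)$. In this section $c$ and $C$ denote positive constants which depend only on $d$ and may change from line to line. The same applies to the constants implicit in $O(\cdot)$.

\begin{proposition}\label{block}
There exist a locally Lipschitz quasiregular map $G\colon\R^d\to\R^d$, a locally Lipschitz function $u\colon\R^d\to[0,\infty)$, a point $x^*$ and $r_0>0$ with the following properties.
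\begin{itemize}
\item[$(a)$] $G(x)=x$ and $u(x)=0$ unless $x$ is an interior point of $T$.
\item[$(b)$] $ce^u\leq\ell(DG)\leq|DG|\leq Ce^u$ and $|G(x)-x|\leq Ce^{u(x)}$.
\item[$(c)$] $|\nabla u|\leq C(1+u)^3$ and $u(x)\leq Ce^{|x|}$.
\item[$(d)$] For $k\geq1$ the ball $B_k=B(x^*+\pi ke_d,r_0)$ lies in $T$, and for $x\in B_k$ we have
\[
u(x)\geq c(3/2)^k\quad\text{and}\quad ce^{u(x)}\leq3^k|G(x)-x|\leq Ce^{u(x)}.
\]
\end{itemize}
\end{proposition}

The decisive property is the first inequality in $(c)$. The proof occupies \S\S~\ref{interp}--\ref{deriv}.

\subsection{Interpolation of Zorich maps}\label{interp}
We need to join the identity to a Zorich map, and to raise the frequency of a Zorich map. The first task was carried out for $d=3$ in \cite{NS}. The second is related to the interpolation between power maps in \cite{DS} and \cite{BuFN}. Here both are reduced to the plane by means of the Lipschitz function
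\[
\smin(b_1,\dots,b_{d-1})=\Big(\prod_j\sgn b_j\Big)\min_j|b_j| .
\]
The \emph{product} of Lipschitz maps $(\varphi_j,\psi_j)\colon\R\times[0,1]\to\R^2$, $1\leq j\leq d-1$, is the map $\Pi\colon\R^{d-1}\times[0,1]\to\R^d$ with components
\[
\Pi_j(x,t)=\varphi_j(x_j,t)\ \ (j<d),\qquad
\Pi_d(x,t)=\smin\big(\psi_1(x_1,t),\dots,\psi_{d-1}(x_{d-1},t)\big).
\]
We call $(\varphi,\psi)$ \emph{admissible} if $\partial_x\varphi\cdot\sgn\psi\geq1$ and $J_{(\varphi,\psi)}\geq1$ almost everywhere.

\begin{lemma}\label{product}
If all factors are admissible, then at almost every point there is an index $i$ such that
\[
J_\Pi=J_{(\varphi_i,\psi_i)}\prod_{j\neq i}|\partial_x\varphi_j|\geq1 .
\]
\end{lemma}
\begin{proof}
Consider a set on which the signs of all $\psi_j$ are fixed and non-zero and $|\psi_i|$ is minimal. There $\Pi_d=\psi_i\prod_{j\neq i}\sgn\psi_j$, and the derivatives of the two sides agree almost everywhere on this set. For $j\neq i$ the only non-zero entry in column $j$ of $D\Pi$ is the diagonal entry $\partial_x\varphi_j$. Expansion along these columns gives the formula.
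\end{proof}

Define $p,q\colon\R\to\R$ by $(p,q)(x)=(x,1-|x|)$ for $|x|\leq1$ and $(p,q)(x+2)=-(p,q)(x)$. For $x\in\R^{d-1}$ put
\[
h(x)=\big(p(x_1),\dots,p(x_{d-1}),\smin(q(x_1),\dots,q(x_{d-1}))\big)
\]
and $Z(x,t)=e^th(x)$. For $d=3$ this is the Zorich map used in \cite{NS}. We have $1/2\leq|h|\leq\sqrt d$. The pair $(1+t)(p,q)(x)$ is admissible, with Jacobian $1+t$. Lemma~\ref{product} thus yields $\det(Dh,h)=1$, so that $J_Z(x,t)=e^{dt}$.

\begin{lemma}\label{start}
There is a bounded Lipschitz map $V\colon\R^{d-1}\times[0,1]\to\R^d$, of period $4$ in each $x_j$, such that $V(x,0)=0$, $V(x,1)=h(x)$ and
\[
\det(I+\Lambda DV)\geq1\quad\text{for all }\Lambda\geq3 .
\]
\end{lemma}
\begin{proof}
For $0\leq x\leq2$ put
\[
\varphi(x,t)=\min\{(x+2t-2)^+,\,2-x\},\qquad\psi(x,t)=\min\{t,\,2-x-t\}.
\]
Extend $\varphi$ as an odd and $\psi$ as an even function of $x$, both of period $4$. The extension is continuous since $\varphi(0,t)=\varphi(2,t)=0$. The pair vanishes for $t=0$ and equals $(p,q)$ for $t=1$. Let $V$ be the product of $d-1$ copies of it.

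For $(\tilde\varphi,\tilde\psi)=(x+\Lambda\varphi,\Lambda\psi)$ we find the following values.
\[
\begin{array}{c|ccc}
 &0<x<2-2t&2-2t<x<2-t&2-t<x<2\\ \hline
\sgn\tilde\psi&1&1&-1\\
\partial_x\tilde\varphi&1&1+\Lambda&1-\Lambda\\
J_{(\tilde\varphi,\tilde\psi)}&\Lambda&\Lambda^2-\Lambda&\Lambda^2-\Lambda
\end{array}
\]
So this pair is admissible, and $J_{(\tilde\varphi,\tilde\psi)}\geq|\partial_x\tilde\varphi|+1$. The product of $d-1$ copies of it is $(x,0)+\Lambda V(x,t)$. Adding $t$ to the last component changes the Jacobian by $\prod_j\partial_x\tilde\varphi(x_j,t)$. The conclusion now follows from Lemma~\ref{product}.
\end{proof}

For a positive even integer $m$, let $\chi_m\colon\R^{d-1}\to\R^{d-1}$ be given by
\[
\chi_m(x)=\big(3x_1,\dots,3x_{d-2},\ x_{d-1}+2(|x_{d-1}|-m)^+\sgn x_{d-1}\big).
\]

\begin{lemma}\label{triple}
There is a Lipschitz map $V_m\colon\R^{d-1}\times[0,1]\to\R^d$, of period $4$ in $x_1,\dots,x_{d-2}$, such that
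\[
V_m(x,0)=h(x),\quad V_m(x,1)=2h(\chi_m(x)),\quad |V_m|+|DV_m|\leq C,\quad J_{V_m}\geq1 .
\]
\end{lemma}
\begin{proof}
For $0\leq x\leq1$ write $y=(1+5t)x$ and put
\[
\varphi(x,t)=1+t-|y-1-t|,\qquad\psi(x,t)=\max\{1+t-y,\ y-1-5t\}.
\]
Extend $\varphi$ as an odd and $\psi$ as an even function of $x$, both changing sign under $x\mapsto x+2$. The extension is continuous since $\varphi(0,t)=\psi(1,t)=0$.

We have $\partial_x\varphi\cdot\sgn\psi=1+5t$. The Jacobian is $1+5t$ for $y<1+3t$ and $3(1+5t)$ for $y>1+3t$. Hence $(\varphi,\psi)$ is admissible. It equals $(p,q)(x)$ for $t=0$ and $2(p,q)(3x)$ for $t=1$, and it equals $(1+t)(p,q)(x)$ if $x$ is an even integer.

Let $V_m$ be the product whose first $d-2$ factors are $(\varphi,\psi)$ and whose last factor is $(1+t)(p,q)(x)$ for $|x|\leq m$ and $(\varphi,\psi)$ for $|x|\geq m$. The formula for $V_m(x,1)$ holds because $2m$ is a period of $p$ and $q$. Lemma~\ref{product} gives $J_{V_m}\geq1$.
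\end{proof}

\subsection{A partition of a half-strip}
For $0\leq t\leq1/2$ consider the pointed half-strip
\[
\Sigma(t)=\{(y,z)\in\R^2\colon|y|\leq1-t,\ z\geq|y|-1+t\},
\]
and put $\Sigma=\Sigma(0)$. The boundary of $\Sigma(t)$ is parametrized by
\[
\Gamma(\xi,t)=\begin{cases}(1-t)(\xi,|\xi|-1)&\text{if }|\xi|\leq1,\\ ((1-t)\sgn\xi,\,|\xi|-1)&\text{if }|\xi|\geq1.\end{cases}
\]
The derivative of $\Gamma$ is bounded, and its Jacobian is $1-t$ or $1$.

Let $N\geq8$ be a multiple of $4$, to be fixed later. For $k\geq0$ put
\[
N_k=3^kN,\qquad\delta_k=2^{-k-3},\qquad t_0=1/N,\qquad t_{k+1}=t_k+\delta_k .
\]
Then $t_k<1/2$ and $N_k\delta_k\geq1$. The sets $\Sigma_k=\Sigma(t_k)+(0,2k)$ are nested. Let $S_k$ be the closure of $\Sigma_k\setminus\Sigma_{k+1}$. Together with the outer layer $S_*=\Gamma(\R\times[0,t_0])$, the sets $S_k$ form a locally finite cover of $\Sigma$.

Each $S_k$ is the union of the two sets
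\begin{align*}
S_k'&=\{\Gamma(\xi,t_k+\tau)+(0,2k)\colon\xi\in\R,\ 0\leq\tau\leq\delta_k\},\\
S_k''&=\{\Gamma(\eta,t_{k+1})+(0,2k+\zeta-1)\colon|\eta|\leq1,\ 1\leq\zeta\leq3\}.
\end{align*}
We use $(\xi,\tau)$ as coordinates on $S_k'$ and extend them to $S_k''$ by
\[
\xi=\zeta\eta,\qquad\tau=\delta_k+\zeta-\max\{1,|\xi|\}.
\]
The definitions agree on $S_k'\cap S_k''$, where $\zeta=1$ or $|\eta|=1$. The Jacobian of $(\eta,\zeta)\mapsto(\xi,\tau)$ is $\zeta$, and that of $(\eta,\zeta)\mapsto(y,z)$ is $1-t_{k+1}$. Hence, on $S_k$,
\begin{equation}\label{coord}
\left|\frac{\partial(\xi,\tau)}{\partial(y,z)}\right|\leq C\quad\text{and}\quad\det\frac{\partial(\xi,\tau)}{\partial(y,z)}\geq c .
\end{equation}

The curve $\partial\Sigma_k$ is given by $\tau=0$, and the curve $\partial\Sigma_{k+1}$ by
\begin{equation}\label{inner}
\tau=\delta_k+(3-|\xi|)^+-(1-|\xi|)^+ .
\end{equation}
Let a point of $\partial\Sigma_{k+1}$ have first coordinate $\xi$ in $S_k$ and $\xi'$ in $S_{k+1}$. Then $\xi'=\xi/3$ if $|\xi|\leq3$, and $\xi'=\xi-2\sgn\xi$ otherwise. Thus
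\begin{equation}\label{match}
N_{k+1}(\theta,\xi')=\chi_{N_{k+1}}\big(N_k(\theta,\xi)\big)\quad\text{for }\theta\in\R^{d-2}.
\end{equation}
(If $d=2$, the variable $\theta$ is absent.)

Finally, put $v_k=\sum_{i<k}N_i\delta_i=\frac N4((3/2)^k-1)$ and define $v$ on $S_k$ by
\begin{equation}\label{defv}
v=v_k+N_k\tau+(N_k-N_k|\xi|)^+-(N-N_k|\xi|)^+ .
\end{equation}
By \eqref{inner}, its value on $\partial\Sigma_{k+1}$ is $v_{k+1}+(N_{k+1}-N_k|\xi|)^+-(N-N_k|\xi|)^+$, which agrees with the definition on $S_{k+1}$. So $v$ is continuous on $\Sigma_0$. It vanishes on $\partial\Sigma_0$, and
\begin{equation}\label{sizev}
v_k\leq v\leq v_{k+1}+N_{k+1}\quad\text{on }S_k .
\end{equation}

\subsection{Definition of $G$}
There is a smooth embedding
\[
\Theta\colon(\R/\Z)^{d-2}\times[-1,1]\to(0,1)^{d-1}
\]
with positive Jacobian. This is clear for $d=2$. To pass from $d$ to $d+1$, replace the last coordinate $r>0$ by $(r\cos2\pi\theta_{d-1},r\sin2\pi\theta_{d-1})$ and apply a suitable similarity. We regard $\Theta$ as a periodic map and put $\Psi(\theta,y,z)=(\Theta(\theta,y),z+1)$.

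To round the corners of $\Sigma$, define a sense-preserving bi-Lipschitz map $\kappa$ on $\Sigma$ by $\kappa(y,z)=(y,\pi z/2)$ for $z\geq0$ and
\[
\kappa\big(r(\xi,|\xi|-1)\big)=r\Big(\sin\frac{\pi\xi}2,-\cos\frac{\pi\xi}2\Big)\quad\text{for }|\xi|\leq1,\ 0\leq r\leq1 .
\]
Put $\Phi(\theta,y,z)=\Psi(\theta,\kappa(y,z))$. This map is locally bi-Lipschitz, with $|D\Phi|\leq C$ and $J_\Phi\geq c$. It induces a homeomorphism from $(\R/\Z)^{d-2}\times\Sigma$ onto a closed set $\Omega\subset T$, and $\partial\Omega$ corresponds to $(\R/\Z)^{d-2}\times\partial\Sigma$.

As a continuous substitute for the derivative near $\partial\Omega$ we use
\[
A(\theta,y,z)=D\Psi(\theta,\kappa(y,z))
\begin{pmatrix}I_{d-2}&0&0\\ 0&\frac\pi2\cos\frac{\pi y}2&-\sin\frac{\pi y}2\\[2pt] 0&\frac\pi2\sin\frac{\pi y}2&\cos\frac{\pi y}2\end{pmatrix}.
\]
This matrix function is bounded and Lipschitz, and $\det A\geq c$. Let $\tilde\Phi(\theta,\xi,t)=\Phi(\theta,\Gamma(\xi,t))$. Differentiating $\kappa\circ\Gamma$ separately for $|\xi|<1$ and $|\xi|>1$ gives
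\begin{equation}\label{frame}
D\tilde\Phi(\theta,\xi,t)=A(\theta,\Gamma(\xi,t))+O(t).
\end{equation}

With $0<\varepsilon<1$ and $\Lambda\geq3$ still to be chosen, define $W\colon\R^{d-2}\times\Sigma\to\R^d$ by
\begin{alignat*}{2}
W(\theta,y,z)&=\frac\Lambda N\,V(N\theta,N\xi,Nt)&\quad&\text{if }(y,z)=\Gamma(\xi,t)\in S_*,\\
W(\theta,y,z)&=\frac\Lambda N\,2^ke^{\varepsilon v}\,V_{N_{k+1}}\big(N_k\theta,N_k\xi,\min\{N_k\tau,1\}\big)&&\text{if }(y,z)\in S_k .
\end{alignat*}
On $\partial\Sigma_0$ both formulas give $\Lambda h(N\theta,N\xi)/N$. On $\partial\Sigma_{k+1}$ we have $N_k\tau\geq1$, so the formulas for $S_k$ and $S_{k+1}$ agree by Lemma~\ref{triple} and \eqref{match}. Thus $W$ is continuous, and hence locally Lipschitz. It has period $1$ in each $\theta_j$ and vanishes for $(y,z)\in\partial\Sigma$. We therefore obtain a locally Lipschitz map $G\colon\R^d\to\R^d$ by setting
\[
G\circ\Phi=\Phi+AW,\qquad G(x)=x\quad\text{for }x\notin\Omega .
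\]
Likewise we obtain a locally Lipschitz function $u$ by setting
\[
u\circ\Phi=\varepsilon v+\big(k+\min\{N_k\tau,1\}\big)\log6\quad\text{on }\R^{d-2}\times S_k
\]
for all $k\geq 0$, and $u=0$ elsewhere.

\subsection{Estimates for the derivative of $G$}\label{deriv}
We now choose $\varepsilon$, $\Lambda$ and $N$, in this order and depending only on $d$. Until a parameter is fixed, the constants do not depend on it.

On $\R^{d-2}\times S_k$ use the variables $x=N_k(\theta,\xi)$ and $t=N_k\tau$, and write $m=N_{k+1}$. By \eqref{defv} we have $\partial_tv=1$ and $|\nabla v|\leq2$ in these variables. For $t<1$,
\[
D(e^{\varepsilon v}V_m)=e^{\varepsilon v}\big(DV_m+O(\varepsilon)\big).
\]
By Lemma~\ref{triple} we can fix $\varepsilon$ so that the matrix in parentheses has determinant at least $1/2$. For $t>1$ we have $e^{\varepsilon v}V_m(x,1)=2Z(\chi_m(x),\varepsilon v)$, and the map $(x,t)\mapsto(\chi_m(x),\varepsilon v)$ has a bounded triangular derivative with determinant at least $\varepsilon$.

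Put $w=\Lambda6^ke^{\varepsilon v}$. Returning to the variables $(\theta,y,z)$ and using \eqref{coord}, we obtain in both cases
\begin{equation}\label{DW}
|DW|\leq Cw,\qquad J_W\geq cw^d,\qquad|W|\leq Cw/N_k .
\end{equation}
Consequently
\[
D(G\circ\Phi)=A\,DW+O(1+|W|)=A\,DW+O\big((\Lambda^{-1}+N^{-1})w\big).
\]
We fix $\Lambda$ so large that, for all large $N$, this matrix has norm at most $Cw$ and determinant at least $cw^d$.

In the outer layer we have $t\leq1/N$ and $|W|\leq C\Lambda/N$. So \eqref{frame} gives
\[
D(G\circ\tilde\Phi)=A\cdot\big(I+\Lambda DV(N\theta,N\xi,Nt)\big)+O(\Lambda/N).
\]
By Lemma~\ref{start} we can fix $N$ so large that this bounded matrix has determinant at least $c$.

On $S_k$ the quantities $w$ and $e^{u\circ\Phi}$ are comparable. We conclude that $|DG|\leq Ce^u$ and $J_G\geq ce^{du}$ in $\R^d$. Thus $G$ is quasiregular, and $(a)$ and $(b)$ of Proposition~\ref{block} hold.

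For $x\in\Phi(\R^{d-2}\times S_k)$ we have $x_d\geq2k$. Moreover, \eqref{coord}, \eqref{defv} and \eqref{sizev} give
\[
|\nabla u(x)|\leq C3^k\quad\text{and}\quad c\big((3/2)^k-1\big)\leq u(x)\leq C3^k .
\]
Since $3<(3/2)^3$, this proves $(c)$. Finally, $S_k''$ contains $[-1/2,1/2]\times[2k,2k+1]$. There $N_k\tau\geq1$, so that $|W|\geq w/N_k$. Together with \eqref{DW} this yields $(d)$, with $x^*=\Psi(0,0,\pi/4)$ and some small $r_0$. Proposition~\ref{block} is proved.\qed

\subsection{Estimates for preimages}
Let $P\subset\R^d$ be such that the half-beams $T+a$, $a\in P$, have disjoint interiors and form a locally finite family. Define the quasiregular map $F$ by
\begin{equation}\label{defF}
F(x)=\begin{cases}a+G(x-a)&\text{if }x\in T+a\text{ with }a\in P,\\ x&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{key}
Let $Q$ be a unit cube, $x_0\in Q$, $1\leq s\leq d$ and $E\subset\R^d$. Then
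\[
H^s\big(F^{-1}(E)\cap Q\big)\leq C\sum_{j=1}^\infty j^{3d}e^{-js}H^s\big(E\cap B(x_0,Ce^j)\big).
\]
In particular, $H^s(E)=0$ implies $H^s(F^{-1}(E))=0$.
\end{lemma}
\begin{proof}
Let $\tilde u(x)=u(x-a)$ on $T+a$ and $\tilde u=0$ elsewhere. By Proposition~\ref{block}\,$(c)$, the function $(1+\tilde u)^{-2}$ is $C$-Lipschitz. So there are radii $r_j=cj^{-3}\leq1$ such that $j-1\leq\tilde u(x)<j$ implies $|\tilde u-j|\leq2$ on $B(x,4r_j)$.

Cover $\{x\in Q\colon j-1\leq\tilde u(x)<j\}$ by at most $Cj^{3d}$ balls $B(x,r_j)$ centered in this set. By Proposition~\ref{block}\,$(b)$, on each $B(x,4r_j)$ the map $F$ satisfies \eqref{bld} with $\omega=e^j$ and $K=C$, and takes its values in $B(x_0,Ce^j)$. Apply Lemma~\ref{pull} and sum.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{proof1}
\subsection{Definition of $f$}
In this section $c$ and $C$ may depend on $d$ and $\rho$, but on nothing else. If $\rho=1$, let $P=\{e_d\}$. If $\rho>1$, put
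\[
m_j=\Big\lfloor\big(2^{(\rho-1)j}j^{-3d-3}\big)^{1/(d-1)}\Big\rfloor ,
\]
so that $1\leq m_j\leq2^j$ for large $j$, and let
\[
P_j=\Big\{2^j\Big(1+\frac{i_1}{m_j},\dots,1+\frac{i_{d-1}}{m_j},2\Big)\colon i_1,\dots,i_{d-1}\in\{0,\dots,m_j-1\}\Big\}.
\]
In this case we take $P=\bigcup_{j\geq j_0}P_j$, with a large $j_0$ to be chosen in \S~\ref{upper}.

The half-beams $T+a$, $a\in P$, have disjoint interiors. Their union $\cT$ is closed, does not meet $B(0,1)$, and lies in the cone
\[
\cK=\{x\colon0\leq x_i\leq x_d\text{ for }1\leq i\leq d-1\}.
\]
With $F$ given by \eqref{defF} we define
\[
f=L\circ F,\qquad L(x)=x-\tfrac34(x_1+x_d)e_1 .
\]
Since $\det L=1/4$, the map $f$ is quasiregular. Proposition~\ref{block} shows that
\begin{equation}\label{maxmod}
\exp\exp(cr)\leq M(r,f)\leq\exp\exp(2r)\quad\text{for large }r .
\end{equation}
Hence \eqref{growth} holds, $f$ is of transcendental type, and $\cJ(f)=\partial\cA(f)$.

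For $n\in\Z$ we have
\begin{equation}\label{Ln}
L^n(x)=x+(4^{-n}-1)(x_1+x_d)e_1 .
\end{equation}
So all forward orbits of $L$ are bounded. The backward iterates behave as follows.

\begin{lemma}\label{linear}
Let $n\geq1$, $x,x'\in\cK$ and $y=L^{-n}(x)$. Then $|y|\geq c4^n|x|$ and $|x'|\leq C|y-x'|$. Moreover, $H^s(L^{-n}(E))\leq C4^nH^s(E)$ for all $E\subset\R^d$.
\end{lemma}
\begin{proof}
By \eqref{Ln} we have $y_1\geq(4^n-1)x_d$, which gives the first inequality. It also shows that $y_1\geq3y_d$ and that $y_1$ is the largest coordinate of $y$. Hence $y_1-y_d\geq c|y|$, whereas $x_1'-x_d'\leq0$. Thus $|y|\leq C|y-x'|$, and the second inequality follows. Finally, $L^{-n}$ maps a set of diameter $t$ into the closed $t$-neighborhood of a segment of length $C4^nt$, and this is covered by $C4^n$ sets of diameter at most $Ct$.
\end{proof}

\subsection{The upper bound for the dimension}\label{upper}
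Let $X$ be the set of all $x$ such that $f^n(x)\in\cT$ for infinitely many $n$. Since $f=L$ outside $\cT$, a point lies outside $X$ if and only if its orbit enters the complement of $\bigcup_{n\geq0}L^{-n}(\cT)$. This complement is open by Lemma~\ref{linear}, and its points have bounded orbits. So $X$ is closed and contains $\cI(f)$. It therefore also contains $\cJ(f)=\partial\cA(f)$.

For $R\geq1$ let $X_R$ be the set of all $x\in X\cap\cT$ such that $f^n(x)\notin\cT\cap B(0,R)$ for all $n\geq0$. Then
\begin{equation}\label{IX}
\cI(f)\subset\bigcup_{n\geq0}f^{-n}(X_R).
\end{equation}
If $x\in X_R$ and $n\geq1$ is minimal with $f^n(x)\in\cT$, then $L^n(F(x))=f^n(x)\in X_R$. Thus
\begin{equation}\label{return}
X_R\subset F^{-1}(Y),\qquad\text{where }Y=\bigcup_{n\geq1}L^{-n}(X_R).
\end{equation}

Cut each half-beam into unit cubes, which we call \emph{blocks}. Let $H_*$ be the supremum of $H^s(X_R\cap Q)$ over all blocks $Q$. Clearly $H_*<\infty$. Put $\sigma(r)=1$ if $\rho=1$, and
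\[
\sigma(r)=r^{\rho-1}(1+\log r)^{-3d-3}\quad\text{if }\rho>1 .
\]
For $r\geq1$ the ball $B(0,r)$ meets at most $C\sigma(r)$ half-beams, and hence at most $Cr\sigma(r)$ blocks. Also, $\sigma(r')\leq C\sigma(r)$ for $1\leq r'\leq 2r$. Lemma~\ref{linear} now gives
\begin{equation}\label{contentY}
\begin{aligned}
H^s(Y\cap B(0,r))&\leq C\sum_{n\geq1,\ 4^n\leq Cr}4^nH^s\big(X_R\cap B(0,C4^{-n}r)\big)\\
&\leq CH_*\,r\sigma(r)(1+\log r).
\end{aligned}
\end{equation}

Let $Q$ be a block containing a point $x_0\in X_R$, and apply Lemma~\ref{key} with $E=Y$. If $Y$ meets $B(x_0,Ce^j)$, then $R\leq|x_0|\leq Ce^j$ by Lemma~\ref{linear}. So only terms with $j\geq\log R-C$ occur, and for these the ball lies in $B(0,Ce^j)$, with a larger $C$. From \eqref{return} and \eqref{contentY} we obtain
\begin{equation}\label{contract}
H_*\leq CH_*\sum_{j\geq\max\{1,\log R-C\}}j^{3d+1}e^{(1-s)j}\sigma(e^j).
\end{equation}

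Suppose that $\rho=1$ and $1<s\leq d$. The series converges, so \eqref{contract} forces $H_*=0$ if $R$ is large. Then $H^s(X_R)=0$, and $H^s(\cI(f))=0$ by \eqref{IX} and Lemma~\ref{key}. Hence $\dim\cI(f)\leq1$. In view of \eqref{trivial}, this proves the theorem for $\rho=1$.

Suppose from now on that $\rho>1$. Take $s=\rho$ and $R=2^{j_0}$, so that $X_R=X\cap\cT$. The terms in \eqref{contract} are at most $j^{-2}$, and the constants do not depend on $j_0$. We fix $j_0$ so large that \eqref{contract} forces $H_*=0$. Since $X=\bigcup_nf^{-n}(X\cap\cT)$, Lemma~\ref{key} yields $H^\rho(X)=0$. Thus the three sets have dimension at most $\rho$. Moreover, $\cA(f)$ has no interior points, so $\cA(f)\subset\partial\cA(f)=\cJ(f)$. It remains to prove that $\dim\cA(f)\geq\rho$.

\subsection{Nested sets}
As in \cite{McMullen} and \cite{BT}, we will place a measure on an intersection of nested compact sets. For $j\geq j_0$ let $\cB_j$ be the family of the $2^jm_j^{d-1}$ disjoint balls
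\begin{equation}\label{balls}
B=\overline B(a+x^*+\pi ke_d,r_0/2),\qquad a\in P_j,\quad2^j\leq k<2^{j+1}.
\end{equation}
Their union $U_j$ lies in $\{x\colon2^j\leq|x|\leq C2^j\}$. We consider only $j\geq j_1$, where $j_1\geq j_0$ is large.

Let $B$ be as in \eqref{balls}. On $a+B_k$ we have $|x|\leq Ck\leq|F(x)-x|/2$ by Proposition~\ref{block}\,$(d)$. So $|f(x)|$ is comparable to $|F(x)-x|$ there, and the proposition gives
\begin{equation}\label{core}
c3^k|f|\leq\ell(Df)\leq|Df|\leq C3^k|f|,\qquad|f|\geq\exp\big((5/4)^k\big)\quad\text{on }a+B_k .
\end{equation}
Let $\mathcal N(B)$ be a maximal $3^{-k}$-separated subset of the ball of radius $r_0/4$ concentric with $B$. It has at least $c3^{kd}$ elements. For $x\in\mathcal N(B)$ define $i=i(x)$ by $2^i\leq|f(x)|<2^{i+1}$. By \eqref{core} we have $i>j$.

\begin{lemma}\label{cover}
There is a constant $C_1$ such that, for large $j_1$ and all $B$ and $x$ as above, the ball $\Delta_x=\overline B(x,C_13^{-k})$ lies in $B$, satisfies $f(\Delta_x)\supset U_i$, and $f$ is $C3^k2^i$-Lipschitz on it.
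\end{lemma}
\begin{proof}
Join $f(x)$ to a given point of $U_i$ by a path of length $O(2^i)$ in the shell $\{2^i\leq|y|\leq C2^i\}$. On the open subset of $a+B_k$ where $2^{i-1}<|f|<C2^{i+1}$, the map $f$ satisfies \eqref{bld} with $\omega=3^k2^i$ and a uniform $K$. By Lemma~\ref{lift}, a maximal lift starting at $x$ has length at most $C_13^{-k}$. For large $k$ it therefore stays in a compact part of this open set, and so it lifts the whole path. Thus $f(\Delta_x)\supset U_i$. By \eqref{core}, $\log|f|$ is $C3^k$-Lipschitz on $B$. Hence $|f|\leq C2^i$ and $|Df|\leq C3^k2^i$ on $\Delta_x$.
\end{proof}

For all $B\in\bigcup_{j\geq j_1}\cB_j$ simultaneously, define $E_0(B)=B$ and
\[
E_{n+1}(B)=\bigcup_{x\in\mathcal N(B)}\bigg(\Delta_x\cap f^{-1}\Big(\bigcup_{B'\in\cB_{i(x)}}E_n(B')\Big)\bigg).
\]
These compact sets decrease with $n$. Let $E(B)$ be their intersection.

The orbit of a point of $E(B)$ stays in $\bigcup_{j\geq j_1}U_j$, where $|f(y)|\geq\exp\exp(c|y|)$ by \eqref{core}. Put $\lambda=3/c$ with this $c$. By \eqref{maxmod} there is $R$ such that
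\[
\exp\exp(c\lambda r)\geq\lambda M(r,f)\geq 2\lambda r\quad\text{for }r\geq R .
\]
If $2^{j_1}\geq\lambda R$, induction gives $|f^n(y)|\geq\lambda M^n(R,f)$ for $y\in E(B)$. We may assume that $c\leq 1$, and thus $E(B)\subset\cA(f)$.

\subsection{Proof of the lower bound}
Let $1<s<\rho$. We claim that, for suitable $D\geq1$ and $j_1$, every $E_n(B)$ carries a probability measure $\mu_{n,B}$ such that
\begin{equation}\label{frost}
\mu_{n,B}(B(y,t))\leq Dt^s\quad\text{for all }y\in\R^d\text{ and }t>0 .
\end{equation}
Given $D$, we take $j_1$ so large that, in addition to the earlier requirements,
\begin{equation}\label{many}
m_i^{d-1}\geq D\,2^{(s-1)i}\quad\text{for }i\geq j_1 .
\end{equation}
For $n=0$ normalized Lebesgue measure satisfies \eqref{frost}, provided $D$ is large.

Suppose that the measures have been found for some $n$. For $i\geq j_1$ let $\nu_i$ be the average of $\mu_{n,B'}$ over $B'\in\cB_i$. Then
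\begin{equation}\label{nu}
\nu_i(B(y,t))\leq C(2^{-i}t)^s .
\end{equation}
Indeed, if $t\leq1$, then $B(y,t)$ meets at most $C$ members of $\cB_i$, and \eqref{nu} follows from \eqref{frost} and \eqref{many}. If $1\leq t\leq2^i$, it meets at most $Ct(1+2^{-i}m_it)^{d-1}$ members. Its measure is then at most
\[
C2^{-i}t\big(m_i^{1-d}+(2^{-i}t)^{d-1}\big),
\]
and $m_i^{1-d}\leq(2^{-i}t)^{s-1}$ by \eqref{many}. For $t\geq2^i$ the estimate is trivial.

Now let $B$ be as in \eqref{balls} and let $x\in\mathcal N(B)$. Under a continuous surjection of compact metric spaces, every probability measure on the target is the image of one on the source. So Lemma~\ref{cover} provides a probability measure $\tilde\nu_x$ on $\Delta_x\cap E_{n+1}(B)$ whose image under $f$ is $\nu_{i(x)}$. The Lipschitz bound in that lemma and \eqref{nu} give
\[
\tilde\nu_x(B(y,t))\leq C(3^kt)^s .
\]
Let $\mu_{n+1,B}$ be the average of $\tilde\nu_x$ over $x\in\mathcal N(B)$. A ball of radius $t$ meets at most $C(1+3^kt)^d$ of the balls $\Delta_x$. Hence
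\[
\mu_{n+1,B}(B(y,t))\leq\begin{cases}C3^{-kd}(3^kt)^s&\text{if }t\leq3^{-k},\\ Ct^d&\text{if }3^{-k}\leq t\leq1,\\ 1&\text{if }t\geq1 .\end{cases}
\]
In all cases this is at most $C_2t^s$, where $C_2$ does not depend on $D$, $j_1$ or $n$. The claim follows by taking $D\geq C_2$ at the outset.

A weak limit of a subsequence of $(\mu_{n,B})_n$ is a probability measure on $E(B)$ which satisfies the bound in \eqref{frost}. Therefore $\dim\cA(f)\geq\dim E(B)\geq s$. Letting $s\to\rho$ finishes the proof of Theorem~\ref{thm1}.\qed

\section{Proof of Theorem~\ref{thm2}}\label{proof2}
We replace the linear map of the previous section by a radial stretch. With a large $\lambda\geq1$ put
\[
f=L\circ G,\qquad L(x)=\lambda\max\{1,|x|\}\,x .
\]
The map $L$ is quasiconformal, so $f$ is quasiregular. Proposition~\ref{block}\,$(d)$ gives $M(r,f)\geq\exp\exp(cr)$ for large $r$. Thus \eqref{growth} holds, $f$ is of transcendental type, and $\cJ(f)=\partial\cA(f)$. In this section $c$ and $C$ depend only on $d$.

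Since $T$ is convex and contains $0$, we have $L^{-1}(T)\subset T$. An orbit which leaves $T$ therefore never returns, and it satisfies $\log(1+|f^n(x)|)=O(2^n)$. So $\cA(f)$, and with it $\cJ(f)$, lies in the closed set
\[
X=\{x\colon f^n(x)\in T\text{ for all }n\geq0\}.
\]
Let $1<s\leq5/4$. For $n\geq1$ put $Q_n=[0,1]^{d-1}\times[n-1,n]$ and $H_n=H^s(X\cap Q_n)$.

\begin{lemma}\label{boot}
Suppose that $0\leq\alpha\leq1/4$ and $H_n\leq Dn^{-\alpha}$ for all $n$. Put $\beta=2\alpha+s-1$. Then
\[
H_n\leq C_3D\lambda^{-\alpha}\sum_{j=1}^\infty j^{3d}e^{(1-s)j}\max\{n,e^j\}^{-\beta}\quad\text{for all }n,
\]
where $C_3$ depends only on $d$.
\end{lemma}
\begin{proof}
Put $Y=L^{-1}(X)$, so that $Y\subset T$ and $X\subset G^{-1}(Y)$. If $|x|\geq|y|$, then $\langle x,x-y\rangle\geq0$, and hence $|L(x)-L(y)|\geq\lambda\max\{1,|y|\}|x-y|$. Thus $L^{-1}$ is Lipschitz on $L(Q_i)$ with constant $2/(\lambda i)$.

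The set $L(Q_i)$ meets at most $C\lambda i$ of the cubes $Q_l$. Their indices satisfy $l\geq\lambda i^2/4$ if $i\geq2$, and $l\leq C\lambda$ if $i=1$. In both cases, summing the bounds for $H_l$ gives
\[
H^s(Y\cap Q_i)\leq CD(\lambda i)^{1-s}(\lambda i^2)^{-\alpha}\leq CD\lambda^{-\alpha}i^{-\beta}.
\]
Since $0<\beta\leq3/4$, it follows for $x_0\in Q_n$ that
\[
H^s\big(Y\cap B(x_0,Ce^j)\big)\leq CD\lambda^{-\alpha}\sum_{\substack{i\geq1\\ |i-n|\leq Ce^j}}i^{-\beta}\leq CD\lambda^{-\alpha}e^j\max\{n,e^j\}^{-\beta}.
\]
Now apply Lemma~\ref{key} with $P=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix $\lambda$, independently of $s$, such that
\[
C_3\lambda^{-1/4}\sum_{j=1}^\infty j^{3d}e^{-j/4}\leq\frac12 .
\]
The sequence $(H_n)$ is bounded. Since $s>1$, Lemma~\ref{boot} shows that $H_n=O(n^{-\alpha})$ implies $H_n=O(n^{-\alpha-(s-1)})$ as long as $0\leq\alpha\leq1/4$. After finitely many steps we find that $D=\sup_nn^{1/4}H_n$ is finite.

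Apply the lemma once more, with this $D$ and $\alpha=1/4$. Then $\beta\geq1/2$, so $\max\{n,e^j\}^{-\beta}\leq n^{-1/4}e^{-j/4}$. We obtain $D\leq D/2$, that is, $D=0$.

Hence $H^s(X)=0$ for every $s\in(1,5/4]$, and so $\dim X\leq1$. In particular $\cA(f)$ has no interior points, which gives $\cA(f)\subset\partial\cA(f)=\cJ(f)\subset X$. The theorem now follows from \eqref{trivial}.
\end{proof}

\end{document}
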